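# Optimal Velocity and Dispersion of Randomly Flashing Ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Brownian particle whose periodic potential switches at random between two shapes, and determine exactly the least dispersion compatible with a given mean velocity. The bound holds for all potentials, temperatures and opposing loads, and it involves only the period and the two transition rates. In particular, the randomness exceeds $\frac{3}{16}(V/\nu L)^2$, where $V$ is the velocity, $L$ the period and $\nu$ the frequency of switching cycles. The constant is optimal. The bound is approached by two fully asymmetric sawtooth potentials shifted by half a period. For general sawtooth pairs, the phase difference previously reported as optimal is always a centre of symmetry, but not always a maximum.

## I. Introduction

Random switching between periodic potentials can drive a Brownian particle in one direction, even against a load [1,2]. This randomly flashing ratchet is a basic model of molecular motors [3]. Its motility is measured by the mean velocity $V$ and the effective diffusion constant $D_{\rm eff}$, and a good ratchet should be both fast and regular.

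Most work evaluates these quantities for prescribed potentials. Shifted potentials are known to give fast and efficient transport [4,5], and the regularity of transport has been studied within particular families of ratchets [6]. Xu and Zhang [7] expressed velocity, dispersion, power and efficiency through coupled Fokker–Planck equations and explored them numerically. For two sawtooth potentials with asymmetries $\alpha_1,\alpha_2$, they reported the best performance at the phase difference $(1+\alpha_1-\alpha_2)/2$. More recently, Frydel [8] represented $D_{\rm eff}$ through the stationary states of the ratchet and of its force-reversed dual. These results leave open what can be achieved when the potentials are arbitrary.

General bounds on dispersion do not answer this question either. The thermodynamic uncertainty relation [9] becomes empty at large dissipation. Kinetic and clock uncertainty relations [10] involve the rate of all jumps, and the bounds of Ref. [11] involve the number of states per period. Both quantities are infinite for a diffusing particle.

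Here we solve the optimization over all pairs of potentials. To our knowledge, neither the resulting curve nor the cubic law $D_{\rm eff}>3V^3/(16\nu^2L)$ that follows from it was known. The model is introduced in Sec. II. The bound and its sharpness are presented in Sec. III, and their energetic consequences in Sec. IV. Molecular motors and the phase rule of Ref. [7] are discussed in Sec. V, and Sec. VI concludes. The longer derivations are given in full in the Supplemental Materials.

## II. General theoretical framework

In state $i\in\{1,2\}$ the particle obeys
$$\gamma\dot x=-U_i'(x)-F_i+\sqrt{2\gamma k_BT}\,\xi(t),$$
where $\xi$ is standard white noise and $F_i\ge0$ is a constant load. We put $D=k_BT/\gamma$. The potentials are $L$-periodic and piecewise smooth. Finite jumps are allowed, as limits of steep slopes (see Sec. S3). The state switches at constant rates $w_{12},w_{21}>0$. Define
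$$\nu=\Big(\frac1{w_{12}}+\frac1{w_{21}}\Big)^{-1},\qquad \pi_1=\frac{\nu}{w_{12}},\qquad \pi_2=\frac{\nu}{w_{21}},\qquad \theta=\pi_1\pi_2\le\frac14 .$$
Thus $\nu$ is the frequency of cycles $1\to2\to1$, and $\pi_i$ is the probability of state $i$. In derivations we use units with $L=\nu=k_BT=1$, and $l=3-i$ always denotes the other state.

With $G_i=U_i+F_ix$, the stationary periodic densities and currents satisfy
$$J_i=-De^{-G_i}\big(e^{G_i}p_i\big)',\qquad J_i'=\frac{p_l}{\pi_l}-\frac{p_i}{\pi_i}, \tag{1}$$
where $e^{G_i}p_i$ and $J_i$ are continuous. We use the standard fact that, for loads of either sign, the periodic solutions of Eq. (1) are the multiples of one positive solution. It is normalized by $\int_0^1p_i\,dx=\pi_i$, and then $V=J_1+J_2$.

The dispersion $D_{\rm eff}=\lim_{t\to\infty}{\rm Var}\,x(t)/2t$ follows from the dual construction of Ref. [8], which we recall. Let $\tilde p_i,\tilde J_i$ be the normalized solution of Eq. (1) with $-G_i$ in place of $G_i$. Define $\chi_i$ by $\chi_i'=\tilde p_i/\pi_i>0$, so that $\chi_i(x+1)=\chi_i(x)+1$. Since $\tilde J_i'=\chi_l'-\chi_i'$, the integration constants can be chosen so that
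$$-\tilde J_i=\pi_i\tilde V+\chi_i-\chi_l,\qquad \tilde V=-\tilde J_1-\tilde J_2 .$$
This is the backward equation
$$De^{G_i}\big(e^{-G_i}\chi_i'\big)'+\frac{\chi_l-\chi_i}{\pi_i}=\tilde V. \tag{2}$$
Hence $\chi_{i(t)}(x(t))-\tilde Vt$ is a martingale. As $\chi_i-x$ is bounded, $\tilde V=V$, and the quadratic variation gives
$$2D_{\rm eff}=\sum_i\int_0^1p_i\Big[\frac{(\chi_1-\chi_2)^2}{\pi_i}+2D\chi_i'^2\Big]dx. \tag{3}$$

## III. Velocity and dispersion

We state the results in physical units.

**Theorem 1.** *Every ratchet with $V>0$ has $V<\nu L$, so there is a unique $s>0$ such that*
$$\frac LV=\frac1{w_{12}}+\frac1{w_{21}}+\frac{2(s-1+e^{-s})}{w_{12}+w_{21}}. \tag{4}$$
*Its dispersion satisfies*
$$\frac{2LD_{\rm eff}}{V^3}>\frac1{w_{12}^2}+\frac1{w_{21}^2}-\frac{2(1-e^{-s})^2}{(w_{12}+w_{21})^2}. \tag{5}$$

**Theorem 2.** *Fix $L,\gamma,T$, the rates, the loads and $s>0$. There is a sequence of continuous potentials along which $L/V$ and $2LD_{\rm eff}/V^3$ converge to the right-hand sides of Eqs. (4) and (5).*

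Together these give the exact lower boundary of the attainable pairs $(V,D_{\rm eff})$ with $V>0$. The ceiling $\nu L$ is the familiar speed of one period per cycle [4,5]. The new content is Eq. (5) and its sharpness.

The right-hand side of Eq. (5) exceeds $(1-2\theta-2\theta^2)/\nu^2\ge3/(8\nu^2)$. The randomness, as defined in Ref. [7], therefore obeys
$$R=\frac{D_{\rm eff}}{VL}>\frac3{16}\Big(\frac V{\nu L}\Big)^2. \tag{6}$$
Taking $w_{12}=w_{21}$ and $s\to\infty$ in Theorem 2 shows that the constant cannot be improved.

The curve has a simple interpretation. Imagine that each potential has one impassable wall per period, and that the particle slides from one wall to the next in time $s/(w_{12}+w_{21})$, whatever its state. It passes the wall of state $l$ in state $i$. It then reaches the wall of state $i$ in that same state with probability $\Pi_i=\pi_i+\pi_le^{-s}$, and in that case waits for a switch. The mean and variance of the time per period are exactly the right-hand sides of Eqs. (4) and (5). We must show that nothing is gained from unequal speeds, backward motion or thermal barrier crossing.

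Returning to reduced units, put $\mu=1/V$ and
$$\begin{gathered}\tau_i=\mu\chi_i,\qquad j_i=\mu J_i,\qquad k_i=\pi_i+\tau_i-\tau_l=-\mu\tilde J_i,\qquad dN_i=\frac{\mu p_i}{\pi_i}\,dx,\\ u_i=\mu p_ie^{G_i},\qquad v_i=D\tau_i'e^{-G_i},\qquad r_i=u_iv_i .\end{gathered} \tag{7}$$
These functions are locally Lipschitz. The $\tau_i$ are strictly increasing, $u_i$ and $v_i$ are positive, and $j_i,k_i,r_i$ are periodic. Equations (1)–(3) become
$$j_1+j_2=k_1+k_2=1,\quad dj_i=dN_l-dN_i,\quad v_i\,du_i=-j_i\,d\tau_i,\quad u_i\,dv_i=k_i\,dN_i, \tag{8}$$
$$\sigma^2:=2D_{\rm eff}\,\mu^3=\sum_i\oint\big[(\tau_1-\tau_2)^2dN_i+2r_i\,d\tau_i\big], \tag{9}$$
where $\oint$ runs over one period.

The first step finds a substitute for the wall in an arbitrary potential. We call it a gate.

**Lemma 1.** *For each $i$ there is a point $x_i$ with one of the following properties.*

*(a) $k_i(x_i)\le0$ and $j_i(x_i)\le0$.*

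*(b) $k_i(x_i)=0$ and $j_i(x_i)>0$, and there is $z_i\in(x_i,x_i+1)$ such that $k_i\ge0$ on $[x_i,z_i]$, $j_i(z_i)\le0$, and $\int_{x_i}^{z_i}j_i\,d\tau_i\le0$.*

*Proof.* Periodicity of $U_i$ gives $u_i(x+1)=e^{F_i}u_i(x)$ and $v_i(x+1)=e^{-F_i}v_i(x)$. Let $z_i$ maximize $u_i$ on $[0,1]$. Since $F_i\ge0$, we have $u_i(x)\le u_i(z_i)$ for all $x\le z_i$. Hence $j_i(z_i)\le0$ by Eq. (8). If $k_i(z_i)\le0$, take $x_i=z_i$.

Otherwise, $v_i(z_i)\le v_i(z_i-1)$ forces $k_i$ to vanish somewhere in $(z_i-1,z_i)$. Let $x_i$ be its last zero there. Then $v_i$ increases on $[x_i,z_i]$, and integration by parts gives
$$\int_{x_i}^{z_i}j_i\,d\tau_i=-v_i(x_i)\big[u_i(z_i)-u_i(x_i)\big]-\int_{x_i}^{z_i}\big[u_i(z_i)-u_i\big]dv_i\le0 .$$
So (a) or (b) holds, according to the sign of $j_i(x_i)$. ∎

*Proof of Theorem 1.* The two gates differ modulo 1, because $k_1+k_2=1$. Translate them so that $x_2<x_1<x_2+1$, and set
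$$\mu_1=\tau_2(x_1)-\tau_1(x_2),\qquad \mu_2=\tau_1(x_2+1)-\tau_2(x_1).$$
Then $\mu_1+\mu_2=\mu$. Moreover,
$$\mu_1=\pi_1-k_1(x_1)+\tau_1(x_1)-\tau_1(x_2)>\pi_1,$$
and likewise $\mu_2>\pi_2$. This proves $\mu>1$, that is, $V<\nu L$.

With $h(s)=s-1+e^{-s}$, define $s_i>0$ by $\mu_i=\pi_i+\theta h(s_i)$. In Sec. S1 we derive the identity
$$\sigma^2=\sum_i\big[\pi_i^2-\theta^2(1-e^{-s_i})^2\big]+\sum_i\big[E_i-\Gamma_i\,j_i(x_i)\big], \tag{10}$$
with explicit $E_i>0$ and $\Gamma_i>0$. The term $\Gamma_ij_i(x_i)$ is the possible gain from leakage through a gate. In Sec. S2 we use Lemma 1 to prove that $E_i>\Gamma_ij_i(x_i)$, so the second sum is positive.

Finally, Eq. (4) reads $h(s_1)+h(s_2)=2h(s)$. The quantity $(1-e^{-s})^2$ is a concave function of $h(s)$, since its derivative with respect to $h$ is $2e^{-s}$. Therefore
$$\sigma^2>\pi_1^2+\pi_2^2-2\theta^2(1-e^{-s})^2,$$
which is Eq. (5). ∎

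Theorem 2 is proved in Sec. S3. The proof starts from the potentials
$$U_i(x)=-H_i\big(x-\lfloor x-x_i\rfloor\big),\qquad H_i=\frac cD+F_i,\qquad c=\frac1{2\theta s}, \tag{11}$$
where now $x_1=0$ and $x_2=1/2$. These are fully asymmetric sawtooth potentials with a common sliding speed $c$. They reach the bound as $D\to0$. At fixed $D$, a fine corrugation added to both potentials has the same effect as lowering $D$.

## IV. Power and efficiency

Let $F_1=F_2=F>0$. The output power is $\dot W=FV$, the input power is $\dot E_{in}=\sum_i\oint U_i\,dJ_i$, and the efficiency is $\eta=\dot W/\dot E_{in}$ [7]. Theorem 1 limits the power available at a given randomness:
$$\dot W<F\nu L\,\min\big\{1,\;4\sqrt{R/3}\big\}. \tag{12}$$

For the potentials (11), with $H_1=H_2=H$, integration by parts gives
$$\dot E_{in}=HV\,[1-j_1(x_1)-j_2(x_2)].$$
Section S3 shows that $j_i(x_i)=O(D)$, uniformly in the load. In physical units, as $T\to0$,
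$$\eta\to\frac{F}{F+\gamma c}. \tag{13}$$
The high efficiency of half-period shifted potentials is known [5]. Equation (13) shows in addition that every point of the optimal curve can be approached with any prescribed efficiency in $(0,1)$. Knowing $\eta$ alone therefore cannot improve Eq. (5).

The same family separates our bound from the known ones. The thermodynamic uncertainty relation [9] reads $D_{\rm eff}\ge k_BTV^2/(\dot E_{in}-\dot W)$. Its right-hand side tends to zero along this family, whereas Eq. (5) becomes an equality. Nor can one use the kinetic relation [10] with the switching activity $2\nu$ in place of the total activity. That would give $2D_{\rm eff}\ge V^2/2\nu$, or $\sigma^2\ge\mu/2$, which Theorem 2 violates at every $\mu>2$.

## V. Case Study

### A. Motility of molecular motors

A motor that steps after two successive Poisson events has $2R\ge1/2$, and smaller values are usually taken as evidence of further kinetic states [11]. By Theorem 2, a two-state ratchet can have arbitrarily small $R$. It must, however, spend extra switching cycles. By Eq. (6), the number of cycles per period travelled satisfies
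$$\frac{\nu L}{V}>\sqrt{\frac{3}{16R}} .$$
For example, $R=0.05$ requires more than $1.9$ cycles per period.

If each cycle consumes one ATP, this tests the constant-rate two-state model without fitting any potential. The test covers both load conventions of Ref. [7], namely $F_2=0$ for kinesin and $F_1=F_2$ for dynein.

### B. Two sawtooth potentials

Let $U_i$ have its maximum at $\beta_i$, fall linearly over a length $\alpha_i$, and rise linearly over the remaining length $1-\alpha_i$. Write $\Delta\beta=\beta_2-\beta_1$ and
$$\Delta\beta^*=\frac{1+\alpha_1-\alpha_2}{2}.$$
The extremal pair (11) has $\alpha_1=\alpha_2=1$ and $\Delta\beta=\Delta\beta^*=1/2$. In this limit, the phase found numerically in Ref. [7] thus gives the least dispersion among all ratchets of the same velocity and rates.

For general sawtooth pairs, $\Delta\beta^*$ is singled out by the hidden symmetry of Cubero and Renzoni [12]. Reversing all forces changes the sign of $V$ and preserves $D_{\rm eff}$ [8, Sec. VIII]. After a reflection, it follows that $U_i(x)\mapsto-U_i(-x)$ preserves both quantities at fixed loads. On a sawtooth this map only replaces $\beta_i$ by $-\beta_i-\alpha_i$. Hence
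$$V(\Delta\beta^*+\delta)=V(\Delta\beta^*-\delta) \tag{14}$$
for all depths, rates and loads. The same holds for $D_{\rm eff}$ and for the maximum power.

The centre of symmetry need not be a maximum. Take zero load and forces $-U_i'=\lambda f_i$, and put $w=w_{12}+w_{21}$. In units with $L=D=k_BT=1$ and at fixed $\pi_i$, Sec. S4 gives
$$\lim_{w\to\infty}\lim_{\lambda\to0}\frac{wV}{\theta\lambda^3}=-\int_0^1(\pi_1f_1+\pi_2f_2)(f_1-f_2)^2dx. \tag{15}$$
Choose $\pi_1=1/10$. Let $f_1=1$ on $(0,3/4)$ and $f_1=-3$ on $(3/4,1)$, and let $f_2=\pm1$ with $\alpha_2=1/2$. The right-hand side of Eq. (15) is then
$$\frac35-\frac7{10}\int_0^1f_1^2f_2\,dx.$$
The integral equals $2$ at $\Delta\beta^*=5/8$ and $-2$ at $\Delta\beta^*-1/2$, which gives the values $-4/5$ and $2$.

These signs persist when $\alpha_2$ is slightly above $1/2$. So for fast switching and weak potentials, the particle moves backward at $\Delta\beta^*$ and forward half a period away. The phase rule therefore does not hold throughout the range $1/2<\alpha_1,\alpha_2<1$ considered in Ref. [7].

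## VI. Conclusions and Remarks

The least dispersion of a two-state randomly flashing ratchet at a given velocity is determined by Eqs. (4) and (5). It is set by the random timing of the switches, and no choice of potential, temperature, friction or opposing load can lower it. Half-period shifted sawtooth potentials approach it at low temperature, with any efficiency.

The proof requires two states and position-independent rates. The optimal curve for three or more states remains open.

## Supplemental Materials

### S1. Derivation of Eq. (10)

We use the verification method of optimal stopping, with test functions modelled on the slide-and-wait motion of Sec. III.

**Test functions.** On the arc $\mathcal A_1=(x_2,x_1)$ put
$$t^+=\tau_2(x_1)-\pi_1^2,\qquad t^-=t^+-\theta s_1,\qquad n_1(t)=\theta e^{(t-t^+)/\theta},\qquad n_2(t)=-\pi_1^2e^{(t-t^+)/\theta},$$
and define
$$\psi_i(x)=\max_{t^-\le t\le t^+}\big\{2\theta n_i(t)-[t-\tau_i(x)]^2\big\}. \tag{S1}$$
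Let $m_i(x)$ be the maximizer. On $\mathcal A_2=(x_1,x_2+1)$ use the same definitions with the states exchanged. Extend them so that $\psi_i$ and $m_i-\tau_i$ are periodic. We give the computations for $\mathcal A_1$, with $\varepsilon=e^{-s_1}$. The definition of $s_1$ gives $t^-=\tau_1(x_2)+\theta\varepsilon$.

The $t$-derivative of the expression in Eq. (S1) is $2[\tau_i-(t-n_i(t))]$, and $t-n_i(t)$ is strictly increasing on $[t^-,t^+]$. At $t^+$, the latter equals $\tau_2(x_1)-\pi_1$ for $i=1$ and $\tau_2(x_1)$ for $i=2$. These values bound $\tau_i$ from above on the arc, because $k_1(x_1)\le0$. At $t^-$ it equals
$$\tau_1^0=\tau_1(x_2),\qquad \tau_2^0=\tau_1(x_2)+\pi_1\varepsilon ,$$
respectively. Hence $m_i$ is unique, continuous and nondecreasing on the arc, and
$$m_i-n_i(m_i)=\max(\tau_i,\tau_i^0),\qquad d\psi_i=2(m_i-\tau_i)\,d\tau_i. \tag{S2}$$

Define
$$B_i=\psi_l-\psi_i+(\tau_l-\tau_i)^2+2k_i(m_i-\tau_i).$$
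Equation (S1) gives $\psi_l\ge2\theta n_l(m_i)-(m_i-\tau_l)^2$. When this is inserted, the quadratic terms cancel. Also $\pi_1n_1+\pi_2n_2=0$, so that $\theta(n_i-n_l)=\pi_in_i$. We obtain
$$B_i\ge2\pi_i\big[m_i-\tau_i-n_i(m_i)\big]=2\pi_i(\tau_i^0-\tau_i)_+\ge0, \tag{S3}$$
where $a_\pm=\max(\pm a,0)$.

**An exact differential.** Let $\Phi=\sum_i[j_i\psi_i+2r_i(m_i-\tau_i)]$. Equation (8) gives $dr_i=k_i\,dN_i-j_i\,d\tau_i$. Together with Eq. (S2), this yields on each arc
$$d\Phi+\sum_i\big[(\tau_1-\tau_2)^2dN_i+2r_i\,d\tau_i\big]=\sum_i\big(B_i\,dN_i+2r_i\,dm_i\big).$$
Write $[\![\cdot]\!]$ for the right limit minus the left limit at a gate. Integration over both arcs gives
$$\sigma^2=\sum_{\rm gates}\sum_ij_i[\![\psi_i]\!]+E_1+E_2,\qquad E_i=\oint\big(B_i\,dN_i+2r_i\,dm_i\big), \tag{S4}$$
where $dm_i$ includes the jumps of $m_i$ at the gates.

**The jumps.** Just left of $x_2$ we have $m_i\le\tau_1(x_2)-\pi_2^2$, and just right of it $m_i\ge\tau_1(x_2)+\theta\varepsilon$. So both $m_i$ jump strictly upward, and $E_i>0$. Equations (S1) and (S2) give
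$$\psi_1(x_2-)=-2\theta\pi_2^2-\pi_2^4,\qquad \psi_1(x_2+)=2\theta^2\varepsilon-\theta^2\varepsilon^2 .$$
Since $\theta+\pi_2^2=\pi_2$, it follows that $[\![\psi_1]\!]=\pi_2^2-\theta^2(1-\varepsilon)^2$.

Set $\Gamma_2=[\![\psi_1]\!]-[\![\psi_2]\!]$ at $x_2$. If $k_2(x_2)=0$, then $\tau_2(x_2)=\tau_1(x_2)-\pi_2$, and
$$\psi_2(x_2-)=\theta^2,\qquad \psi_2(x_2+)=-2\theta\pi_1^2\varepsilon-(\theta\varepsilon+\pi_2)^2 .$$
In this case
$$\Gamma_2=2\pi_2(\pi_2+\pi_1\varepsilon)=2\pi_2\big[\tau_2^0-\tau_2(x_2)\big]. \tag{S5}$$
If $k_2(x_2)<0$, the value $\tau_2(x_2)$ inserted in Eq. (S1) is smaller. The derivative of $[\![\psi_2]\!]$ with respect to this value is $2[\![m_2]\!]>0$, so $\Gamma_2$ is larger and still positive.

The gate $x_2$ thus contributes $\pi_2^2-\theta^2(1-e^{-s_1})^2-\Gamma_2j_2(x_2)$ to Eq. (S4). The gate $x_1$ contributes the same expression with the states exchanged, where $\Gamma_1=[\![\psi_2]\!]-[\![\psi_1]\!]>0$ at $x_1$. This proves Eq. (10).

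### S2. Leakage through a gate cannot help

We prove $E_2>\Gamma_2j_2(x_2)$. The proof for state 1 is the same. In case (a) of Lemma 1 the claim is immediate, so assume case (b). Unmarked symbols $j,k,r,m,\tau,B,N$ refer to state 2, and integrals are restricted to $(x_2,z_2]$.

**The region $j>0$.** Let $b=2\pi_2(\tau_2^0-\tau)_+$, with $\tau_2^0$ taken from $\mathcal A_1$. Then $b(x_2)=\Gamma_2$ by Eq. (S5), and $b\le B$ on $\mathcal A_1$ by Eq. (S3). Beyond $x_1$ we have $\tau\ge\tau_1(x_2)+\mu_1>\tau_2^0$, so $b=0\le B$ there. Using $j(z_2)\le0$ and $-dj\le dN$, we get
$$\Gamma_2\,j(x_2)=-\int d(b\,j_+)\le\int_{j>0}B\,dN+2\pi_2\int j_+\,d\tau. \tag{S6}$$
Lemma 1 gives $\int j_+d\tau\le\int j_-d\tau$. It therefore suffices to show
$$2\pi_2\int j_-\,d\tau\le\int_{j<0}(B\,dN+2r\,dm). \tag{S7}$$
The final inequality is then strict, because $E_2$ also contains the jump of $m$ at $x_2$.

**An inequality on intervals.** Let $x_2<x<x'<x_2+1$, with neither $x$ nor $x'$ a gate. Put $\kappa_x(y)=k(x)+\tau(y)-\tau(x)=\pi_2+\tau(y)-\tau_1(x)$. We claim that
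$$B(x)+2\int_x^{x'}\kappa_x\,dm\ge2\pi_2\big[\tau(x')-\tau(x)\big]. \tag{S8}$$
To see this, freeze the state-1 quantities at $x$ and define
$$\tilde B(y)=\psi_1(x)+\delta(y)-\psi_2(y)+[\tau_1(x)-\tau(y)]^2+2\kappa_x(y)[m(y)-\tau(y)].$$
Here $\delta(y)$ is the jump of $\psi_2$ at $x_1$ if $x<x_1<y$, and zero otherwise. Then $\tilde B(x)=B(x)$ and $d\tilde B=2\kappa_x\,dm-2\pi_2\,d\tau$. So Eq. (S8) is equivalent to $\tilde B(x')\ge0$.

The computation behind Eq. (S3) proves $\tilde B(x')\ge0$ provided that
$$\psi_1(x)+\delta(x')+[t-\tau_1(x)]^2\ge2\theta n_1(t),\qquad t=m(x'), \tag{S9}$$
with $n_1$ taken from the arc containing $x'$. If $x$ and $x'$ lie on the same arc, this follows from Eq. (S1).

Otherwise $x<x_1<x'$, and $t>m_1$ throughout $\mathcal A_1$. The function $\psi_1+(t-\tau_1)^2$ has differential $2(m_1-t)\,d\tau_1\le0$ on that arc. Also $\delta(x')>[\![\psi_1]\!]$ at $x_1$, because $\Gamma_1>0$. So the left side of Eq. (S9) is at least $\psi_1(x_1+)+[t-\tau_1(x_1)]^2$, and Eq. (S1) on $\mathcal A_2$ proves the claim.

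**The region $j<0$.** We decompose this region into the sets $\{j<-\ell\}$ with $\ell>0$. Since $j$ is Lipschitz, for almost every $\ell$ this set is a finite union of intervals. Because $j(x_2)>0$, their left ends are the points with $j=-\ell$ and $j'<0$. Denote the set of left ends by $X_\ell$, and the interval starting at $x\in X_\ell$ by $I_x$. From $dN\ge(j')_-dx$ and a change of variables,
$$\int_{j<0}\varphi\,dN\ge\int_0^\infty d\ell\sum_{x\in X_\ell}\varphi(x)\qquad\text{for all }\varphi\ge0. \tag{S10}$$

Suppose $j(y)<0$, and integrate $dr=k\,dN+j_-d\tau$ from the last zero of $j$ before $y$. Since $r>0$ at that zero and $k\ge0$, Eq. (S10) gives
$$r(y)\ge\int_0^{j_-(y)}\kappa_{x_\ell(y)}(y)\,d\ell ,$$
where $x_\ell(y)\in X_\ell$ is the left end of the interval containing $y$. All integrands are nonnegative, so we may exchange the order of integration:
$$\int_{j<0}(B\,dN+2r\,dm)\ge\int_0^\infty d\ell\sum_{x\in X_\ell}\Big[B(x)+2\int_{I_x}\kappa_x\,dm\Big].$$
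By Eq. (S8), each bracket is at least $2\pi_2\int_{I_x}d\tau$. The right side is therefore at least $2\pi_2\int j_-\,d\tau$. This proves Eq. (S7) and completes the proof of Theorem 1.

### S3. Proof of Theorem 2

**The limit $D\to0$.** Take the potentials (11) with $s$ fixed. We solve Eq. (1) with total current $j_1+j_2=1$, so that the densities are $P_i=\mu p_i$. Put $P=P_1+P_2$. Between the jumps,
$$cP-DP'=1,\qquad P_i=\pi_iP-\theta j_i',\qquad j_i=\pi_i-\theta(cj_i'-Dj_i'').$$
On the half period ending at $x_i$, with local coordinate $y\in(0,1/2)$, the general solution is
$$P=\frac1c+\frac cD\,C_i\,e^{-c(1/2-y)/D},\qquad j_i=\pi_i+K_ie^{\lambda_-y}+M_ie^{-\lambda_+(1/2-y)} .$$
Here $\lambda_\pm$ solve $\theta(D\lambda^2-c\lambda)=1$, so $\lambda_-=-2s+O(D)$ and $\lambda_+=c/D-\lambda_-$.

At $x_i$, the functions $j_i$ and $P_l$ are continuous, and $P_i(x_i+)=e^{-H_i}P_i(x_i-)$. Multiply the second condition by $D/c$ and the third by $c$. Up to $O(D)$ errors in the coefficients, uniform in $F_i\ge0$, the conditions read
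$$K_ie^{-s}+M_i+K_l=0,\qquad \pi_lC_i+\theta M_i=0,\qquad K_l=\pi_i .$$
This linear system is nonsingular. Therefore, with $\Pi_i=\pi_i+\pi_le^{-s}$,
$$K_i=\pi_l+O(D),\qquad M_i=-\Pi_i+O(D),\qquad C_i=\pi_i\Pi_i+O(D).$$
In particular $j_i(x_i)=O(D)$, and
$$\mu=\oint P\,dx\to\frac1c+\pi_1\Pi_1+\pi_2\Pi_2=1+2\theta h(s).$$

Next, $-G_i(-x)=G_i(x)+{\rm const}$, so the dual system is the mirror image of the original one. Thus $\tau_i'(x)=P_i(-x)/\pi_i$ and $k_i(x)=j_i(-x)$. For $0<\zeta<1/2$, the solution above gives
$$P_i(x_i-\zeta)=O\big(1+D^{-1}e^{-c\zeta/D}\big),\qquad P_i(x_i+\zeta)=O(\zeta+D).$$
In the second estimate, the terms of order $1/D$ near $x_l$ cancel, because $\pi_iC_l+\theta M_l=O(D)$ and $\lambda_+-c/D=O(1)$. The thermal part of Eq. (9) is therefore
$$\sum_i\frac{2D}{\pi_i^2}\oint P_i(x)P_i(-x)^2dx=O(D).$$

For the switching part, consider the half period ending at $x_i$. Write $x=x_i-\zeta$ and $a=2s\zeta\in(0,s)$. Then $(\tau_1-\tau_2)^2=(k_i-\pi_i)^2\to\pi_i^2e^{-2a}$, boundedly, and uniformly for $\zeta\le1/4$. The measure $dN_1+dN_2$ consists of a boundary layer at $\zeta=0$, whose mass tends to $\Pi_i$, and a part with bounded density that tends to
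$$\theta\big[2+(\pi_l/\pi_i-1)e^{a-s}\big]da .$$
The half period thus contributes, in the limit,
$$\pi_i^2\Big\{\Pi_i+\theta\int_0^se^{-2a}\big[2+(\pi_l/\pi_i-1)e^{a-s}\big]da\Big\}=\pi_i^2\,\Pi_i(2-\Pi_i)=\pi_i^2-\theta^2(1-e^{-s})^2 .$$
The sum over $i$ is the right-hand side of Eq. (5).

**Continuous potentials at fixed $D$.** We use the reduction of diffusion by a rough potential [13]. Suppose that $U_i^{(n)}$ are uniformly bounded and that $e^{\pm U_i^{(n)}}\to\Lambda e^{\pm U_i}$ weakly, for a constant $\Lambda\ge1$. We show that $V$ and $D_{\rm eff}$ converge to their values for the potentials $U_i$ and the diffusion constant $D/\Lambda^2$.

Equation (1) is a first-order linear system for $(e^{G_i}p_i,J_i)$ with coefficients $e^{-G_i}$ and $e^{G_i}/D$. Scaled to unit maximum norm on $[0,1]$, its solutions are uniformly Lipschitz. Every limit point is a nonzero solution of the limiting system, whose coefficients are those of the potentials $G_i-\ln\Lambda$ with diffusion constant $D/\Lambda^2$. By uniqueness, the normalized solutions converge uniformly.

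The same argument applies to the dual variables $(De^{-G_i}\tilde p_i,\tilde J_i)$. Each integrand in Eq. (3) is a uniformly convergent function multiplied by $e^{-G_i}$ or $e^{G_i}/D$. Hence both $V$ and $D_{\rm eff}$ converge.

Now fix $D$, and take the potentials (11) designed for a smaller value $D_0$. Replace each jump by a slope of width $1/n$, and add $A\sin(2\pi nx)$ to both potentials. Then $\Lambda=\int_0^1e^{A\sin2\pi x}dx$, and we can choose $A$ so that $D/\Lambda^2=D_0$. Letting $n\to\infty$ and then $D_0\to0$ along a diagonal sequence proves Theorem 2.

### S4. Derivation of Eq. (15)

Put $f=\pi_1f_1+\pi_2f_2=-W'$ with $\oint W\,dx=0$. Also put $\hat f=\pi_2f_1+\pi_1f_2$ and $g=f_1-f_2$. For $p=p_1+p_2$ and $q=\pi_2p_1-\pi_1p_2$, the stationary equations are
$$V=\lambda(fp+gq)-p',\qquad (w-\partial_x^2)\,q=-\lambda(\theta gp+\hat fq)' .$$
The first gives $V\oint e^{\lambda W}dx=\lambda\oint e^{\lambda W}gq\,dx$.

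The normalized solution is analytic in $\lambda$. With $\phi=(w-\partial_x^2)^{-1}g$, its expansion begins
$$p=1-\lambda W+O(\lambda^2),\qquad q=-\lambda\theta\phi'+\lambda^2\theta\,(w-\partial_x^2)^{-1}(gW+\hat f\phi')'+O(\lambda^3).$$
Since $2g\phi'=(w\phi^2-\phi'^2)'$, the term of order $\lambda^2$ in $V$ vanishes. Integration by parts then gives
$$V=-\theta\lambda^3\oint\big[wf\phi^2+(\hat f-f)\phi'^2\big]dx+O(\lambda^4).$$
As $w\to\infty$, dominated convergence in the Fourier series gives $w\phi\to g$ in $L^2$ and $w\oint\phi'^2dx\to0$. Equation (15) follows.
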